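# On Unification Modulo Two-Sided Distributivity: NP-Completeness, Free Symbols and the Positive Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marshall, Meadows and Narendran used string compression to decide unification modulo one-sided distributivity in polynomial time. For the theory with both distributive laws, Tidén and Arnborg proved NP-hardness in 1987 and Schmidt-Schauß later proved decidability, but the exact complexity has remained open. We prove that the problem is NP-complete. This holds for elementary unification, for unification with constant restrictions, and for general unification, where arbitrary free function symbols are allowed. It follows that the positive theory of distributivity is NP-complete as well. Unifiers can be doubly exponentially large, so the algorithm works with a factored representation. One component is found by integer programming, and the other is shown to have a tree grammar of polynomial size.

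## 1. Introduction

The theory $D$ of *two-sided distributivity* consists of the axioms
$$X\times(Y+Z)=X\times Y+X\times Z,\qquad (Y+Z)\times X=Y\times X+Z\times X .$$
Neither operation is assumed to be associative or commutative. For the first axiom alone, Tidén and Arnborg [18] gave a unification algorithm, and Marshall, Meadows and Narendran [10] used straight-line programs to decide unifiability in polynomial time.

The two-sided problem has been much harder to analyze. It was shown NP-hard in [18], and its decidability became Problem 38 of the RTA list of open problems [15]. Contejean [4] solved a subcase by a reduction to unification in commutative monoids. Schmidt-Schauß [16] then proved that $D$-unification with constants is decidable. This left a wide gap between the algorithm and the lower bound (see [2]). We know of no later result that closes the gap, and of no published decision procedure that allows free function symbols.

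In this paper we show that **$D$-unification is NP-complete, with or without constants and free function symbols**. The same holds for the validity of positive sentences, with arbitrary quantifier alternation, in all distributive algebras.

The closest complexity results concern context unification, which is connected to distributivity through [16]. Jeż [7] placed context unification in PSPACE. Levy, Schmidt-Schauß and Villaret [9] proved that stratified context unification and bounded second-order unification are in NP, by compressing minimal unifiers with tree grammars. Their theorems do not apply directly here. Our context equations are not stratified, a context may not discard its argument, and $D$-unifiers can be too large for such grammars.

Our argument starts from a solution that minimizes the number of context equations needed to describe it. This forces a property of those equations that we call *tightness*. The main technical result is that every solvable tight system has a polynomially compressed solution.

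## 2. Paper Outline

- Section 3 fixes notation and lists the published results that we use.
- Section 4 illustrates the difficulties and factors each term into a scalar and a tree.
- Section 5 solves equations between scalars.
- Section 6 contains the main contribution: the algorithm, the compression theorem, and the NP upper bound.
- Section 7 treats hardness, free function symbols and the positive theory.

## 3. Preliminaries and General Results

Our terminology follows [2]. Let $\mathcal C$ consist of the constants of the input and one further constant $e$. Let $F$ be the algebra of ground terms over $+$, $\times$ and $\mathcal C$, modulo $D$. Terms that are equal modulo $D$ contain the same constants.

A problem *with constant restrictions* specifies, for each variable, a set of *forbidden* constants that may not occur in its value. The constant $e$ is never forbidden. The linear constant restrictions of [1] are a special case. Unifiability is the same as solvability in $F$: replace the variables left by a unifier with $e$, or conversely replace $e$ with a variable.

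By naming subterms and identifying variables, we put the input into *standard form*, with equations
$$X=^?c,\qquad X=^?Y+Z,\qquad X=^?Y\times Z .$$
Whenever variables are identified, their forbidden sets are united. All solutions are required to respect the restrictions.

A *tree* over a set is a term built from its elements using $\times$ alone. A *context* is a tree with exactly one occurrence of a hole $\Box$. A *singleton tree grammar* has one production per nonterminal and no recursion. A tree nonterminal produces a leaf, $T\times T'$ or $C[T]$. A context nonterminal produces $\Box$, $\Box\times T$, $T\times\Box$ or $C[C']$. These grammars are the analogue for trees of straight-line programs (SLPs) for words.

The *exponent* of a word is the largest $k$ such that $u^k$ is a factor of it for some nonempty $u$.

**Theorem 3.1.** The following results are known.

1. (Plandowski [13]; Busatto, Lohrey and Maneth [3].) Equality of trees given by singleton tree grammars is decidable in polynomial time.
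2. (Diekert, Gutiérrez and Hagenah [5], extending Kościelski and Pacholski [8].) Suppose a system of word equations of total length $d$ has a solution satisfying constraints $W\in\Delta_W^+$, where each $\Delta_W$ is a subalphabet. Then it has such a solution in which every side has exponent $2^{O(d\log d)}$. The bound does not depend on the alphabet.
3. (Plandowski and Rytter [14].) Given a system of word equations and the lengths of all variables in binary, one can decide in polynomial time whether there is a solution with those lengths. If there is, the lexicographically first one has SLPs of polynomial size.
4. (See Papadimitriou [12].) Solvability of systems of linear equations over $\mathbb N$ is in NP.
5. (Baader and Schulz [1].) Suppose that finitely many fixed nontrivial theories have disjoint signatures, and that unification with linear constant restrictions is in NP for each. Then general unification modulo their union is in NP.

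In parts 2 and 3 a system is made into one equation by using a separator. The bound in [5] is $2^{O(d+q\log q)}$ for regular constraints given by automata with $q$ states in total. Our constraints need two states per variable.

## 4. Factored Forms and the Doubly Exponential Examples

The one-sided algorithms rely on cancellation, which fails in $D$.

**Example 4.1.** We have
$$((a+a)+(b+b))\times c\;=_D\;(a+b)\times(c+c)\;=_D\;((a+b)+(a+b))\times c .$$
The first and last left factors are different modulo $D$, since no axiom applies to them.

**Example 4.2.** Consider $X_0=^?c+c$ and $X_{i+1}\times c=^?X_i\times X_i$ for $0\le i<n$. Complete binary sums of copies of $c$ solve this system. If we evaluate any solution as a polynomial over $\mathbb Z$, then $X_n$ has value $2^{2^n}c$. It is therefore a sum with $2^{2^n}$ leaves. A singleton tree grammar of polynomial size cannot produce so large a term, even if $+$ is allowed in its productions.

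### 4.1. Scalars and Trees

The factorization described here is, in substance, due to Contejean [4] and Schmidt-Schauß [16]. We prove the properties we need in a form suited to the algorithm.

**Definition 4.3.** Let $\Pi_0=\emptyset$. Let $M_i$ be the free commutative monoid on $\Pi_i$, and let $\Pi_{i+1}$ be the set of formal symbols $[\alpha,\beta]$ with $\alpha,\beta\in M_i$ coprime. These sets increase with $i$. Their elements are *primes*, and the *level* of a prime is the least $i$ such that it lies in $\Pi_i$. The elements of $M=\bigcup_iM_i$ are *scalars*. Define
$$m\oplus m'=g\,[m/g,\,m'/g],\qquad\text{where } g=\gcd(m,m').$$

The monoid $M$ is cancellative, and $k(m\oplus m')=km\oplus km'$.

Call two trees *separated* if they are distinct and are not two products with a common left argument or a common right argument. Distinct trees $p,q$ can be written uniquely as $C[s],C[t]$ with $s,t$ separated. Indeed, if $p,q$ are not separated, they agree in exactly one argument, and the hole must lie in the other.

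**Definition 4.4.** The set of *atoms* is defined inductively. It contains $\mathcal C$, and it contains a formal symbol $\langle\alpha,s,\beta,t\rangle$ whenever $\alpha,\beta$ are coprime scalars and $s,t$ are separated trees over atoms. Let $V$ be the set of pairs $(m,p)$, where $m$ is a scalar and $p$ is a tree over atoms. Put
$$(m,p)\times(m',q)=(mm',\,p\times q),\qquad (m,p)+(m',p)=(m\oplus m',\,p).$$
For separated $s,t$ and $g=\gcd(m,m')$, put
$$(m,C[s])+(m',C[t])=\bigl(g,\;C[\langle m/g,s,m'/g,t\rangle]\bigr).$$

Atoms count as leaves, so the hole of a context never lies inside an atom. The *constants of* $(m,p)$ are those occurring in $p$, including those nested inside atoms.

Scalars act on $V$ by $k(m,p)=(km,p)$. The definitions give
$$k(v+w)=kv+kw,\qquad (kv)\times w=k(v\times w)=v\times(kw),\qquad kv+k'v=(k\oplus k')v. \tag{1}$$

**Lemma 4.5.** The algebra $V$ satisfies $D$. The homomorphism $h:F\to V$ with $h(c)=(1,c)$ is onto, and $h(t)$ has the same constants as $t$.

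*Proof.* Multiply both arguments of a sum on the left by $(k,p)$. If their trees are equal, distributivity follows from $k(m\oplus m')=km\oplus km'$. Otherwise $g$ becomes $kg$, the context $C$ becomes $p\times C$, and the new atom is unchanged. Multiplication on the right is symmetric. Both operations take unions of sets of constants.

The image of $h$ is closed under scalars, by induction on levels, because $[\alpha,\beta]v=\alpha v+\beta v$. It contains every $(1,p)$, by induction on the construction of $p$, because $(1,\langle\alpha,s,\beta,t\rangle)=(\alpha,s)+(\beta,t)$. ∎

An element of $F$ is a *product* if it equals $u\times v$ for some $u,v$. Let $\|t\|$ be the value of $t$ in the positive integers when every constant is $1$.

**Lemma 4.6.** Let $r,s,t\in F$.

1. If $h(s)=h(t)$, then $\|s\|=\|t\|$.
2. If $s,t$ are products and $h(s)=h(t)$, then $s=t$.
3. If $r,s,t$ are products and $h(r)=h(s)+h(t)$, then $r=s+t$.

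*Proof.* Write $s\sim t$ if $s\times u=t\times u$ and $u\times s=u\times t$ for all $u\in F$. This is a congruence, and the product of two classes is a well-defined element of $F$.

Let $T$ be a term built from $+$ and one variable. In $F$ we have
$$T(u)\times v=T(u\times v)=u\times T(v). \tag{2}$$
Consequently
$$T(u+u')\times v=(u+u')\times T(v)=(T(u)+T(u'))\times v,$$
and similarly with $v$ on the left. So $T$ defines an additive map on $F/{\sim}$. An additive map commutes with every map defined by such a term. These maps therefore form a commutative monoid under composition, and it is closed under pointwise sum.

Define a homomorphism $m\mapsto\widehat m$ from $M$ to this monoid by $\widehat{[\alpha,\beta]}=\widehat\alpha+\widehat\beta$, using induction on levels. Additivity gives $\widehat{m\oplus m'}=\widehat m+\widehat{m'}$. Define a map $\psi$ into $F/{\sim}$, first on trees and then on $V$, by
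$$\psi c=c,\qquad \psi(p\times q)=\psi p\times\psi q,$$
$$\psi\langle\alpha,s,\beta,t\rangle=\widehat\alpha(\psi s)+\widehat\beta(\psi t),\qquad \psi(m,p)=\widehat m(\psi p).$$
This map preserves products by (2), and it preserves sums with equal trees by the formula for $\oplus$. It preserves the other sums because a context acts additively and, by (2), commutes with each $\widehat m$. Thus $\psi h$ is the quotient map. In particular, $h(s)=h(t)$ implies $s\sim t$, which gives part 1.

If $h(u)=(m,p)$ and $h(v)=(m',q)$, then (2) shows that $u\times v$ is the product in $F$ of the classes $\widehat{mm'}(\psi p)$ and $\psi q$. This depends only on $h(u\times v)$, which proves part 2.

For part 3, write $h(s)=(m,p\times q)$ and $h(t)=(m',p'\times q')$. These trees are not separated, since the tree of $h(r)$ is not an atom. By symmetry assume $q=q'$. Choose $u,u',v$ with images $(m,p)$, $(m',p')$, $(1,q)$. By part 2, $s=u\times v$ and $t=u'\times v$. Hence $s+t$ is a product, and part 2 gives $r=s+t$. ∎

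### 4.2. Prepared Systems

Although $h$ is not injective, a polynomial guess lets us work entirely in $V$.

**Definition 4.7.** A *product variable* is the left side of an equation $X=^?Y\times Z$. A system in standard form is *prepared* if:

- every variable that is not a product variable is the left side of at most one equation;
- whenever $X=^?Y+Z$ occurs and $X$ is a product variable, so are $Y$ and $Z$.

A *preparation* of $S$ is a prepared system obtained by identifying variables and then adding, for some variables $X$, one equation $X=^?X'\times X''$ with fresh, unrestricted $X',X''$.

**Lemma 4.8.** A system $S$ in standard form is solvable in $F$ if and only if some preparation of $S$ is solvable in $V$.

*Proof.* An application of an axiom at the root has a product on one side and a sum of two products on the other. Considering the first root step of a derivation gives two facts about $F$:

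- If $s+t$ is a product, then $s$ and $t$ are products.
- If $s+t=s'+t'$ is not a product, then $s=s'$ and $t=t'$.

Also, a constant is equal only to itself. Given a solution in $F$, identify variables with equal values, and add a product equation for each variable whose value is a product. By these facts the result is prepared. It is solvable in $F$, and hence in $V$.

Conversely, let $\nu$ solve a preparation in $V$. No product variable has an equation $X=^?c$. For each product variable $X$, choose a product $\sigma(X)$ with image $\nu(X)$. For each variable that is not a left side, choose any preimage of its value. Every remaining variable has a unique equation $X=^?c$ or $X=^?Y+Z$, which we use to define $\sigma(X)$. This recursion is well founded, because $\|\cdot\|$ induces a positive additive function on $V$ by Lemmas 4.5 and 4.6(1).

Now $h\sigma=\nu$, so the constant restrictions hold. Equations whose left side is a product variable hold by Lemma 4.6(2) and (3). The others hold by construction. ∎

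## 5. Equations Between Scalars

A *scalar system* is a set of equations $x=1$, $x=yz$ and $x=y\oplus z$, to be solved in $M$. As in [4, 16], we reduce it to commutative monoid equations with occurrence restrictions.

**Lemma 5.1.** Solvability of scalar systems is in NP.

*Proof.* Guess a number $r$, at most the number of $\oplus$-equations, and an index in $\{1,\dots,r\}$ for each of them. Replace an equation $x=y\oplus z$ of index $j$ by
$$x=g\pi_j,\qquad y=g\gamma_j,\qquad z=g\delta_j .$$
Here $g$ is a fresh unknown for this equation, while $\gamma_j,\delta_j$ are unknowns shared by the equations of index $j$. Solve the result in the free commutative monoid on $\pi_1,\dots,\pi_r$, requiring that $\gamma_j$ and $\delta_j$ contain no $\pi_i$ with $i\ge j$. This is a linear system in the exponents, so Theorem 3.1(4) applies.

Given a solution, interpret $\pi_j$ in $M$ as $\gamma_j\oplus\delta_j$, by recursion on $j$. Since $g(\gamma_j\oplus\delta_j)=g\gamma_j\oplus g\delta_j$, this solves the scalar system.

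Conversely, take a solution in $M$. For each $\oplus$-equation let $g=\gcd(y,z)$. List the distinct primes $[y/g,z/g]$ as $\pi_j=[\gamma_j,\delta_j]$, in order of nondecreasing level. Erasing all other primes is a monoid homomorphism, and it yields a solution of the guessed system. ∎

## 6. General Algorithm

**Section Summary.**

- Section 6.1 splits a prepared system into a scalar system and a tree system.
- Section 6.2 presents the algorithm.
- Section 6.3 proves soundness and shows that only tight tree systems are needed.
- Section 6.4 proves that tight systems have small grammars.

### 6.1. Data Structures

**Definition 6.1.** A *tree system* over a finite alphabet consists of:

- equations $X=Y$, $X=b$ and $X=Y\times Z$, where $b$ is a letter;
- *links* $(X_1,X_2,X_3)\Rightarrow(Y_1,Y_2,Y_3)$;
- a set of *permitted* letters for each variable.

A substitution $\sigma$ *satisfies* the link if there is a context $C$ with $\sigma X_t=C[\sigma Y_t]$ for $t=1,2,3$. A *solution* maps each variable to a tree over its permitted letters and satisfies all equations and links.

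Links are a variant of the equality up-to constraints of Niehren, Pinkal and Ruhrberg [11]. We also need to leave links unfinished, much as Huet [6] leaves flexible–flexible equations unsolved. For this we allow additional leaves called *parameters*.

**Definition 6.2.** Let $\theta$ map variables to trees over letters and parameters. It *suspends* a link with left side $(X_1,X_2,X_3)$ if $\theta X_t=C[u_t]$ for one context $C$ and parameters $u_1,u_2,u_3$, not necessarily distinct. It is a *presolution* if it satisfies the equations and satisfies or suspends every link. An *instance* of $\theta$ is obtained by substituting trees for the parameters.

A tree system is *tight* if no solution is an instance of a presolution that suspends a link.

**Example 6.3.** Take the equation $Z=Y\times W$ and the link $(X,Y,Z)\Rightarrow(A,L,R)$, with all letters permitted. This system is tight, since suspension would give $Y$ and $Z$ the same size. It has solutions with $R=L\times W$ and any power of $\Box\times W$ as the context. Thus a tight system can have arbitrarily deep contexts among its solutions.

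**Definition 6.4.** A *plan* for a prepared system $S$ consists of:

- new letters $a_1,\dots,a_r$, with $r\le|S|$;
- sets $\Gamma(a_j)\subseteq\mathcal C$, each containing $e$;
- an index in $\{0,\dots,r\}$ for each sum equation.

Put $\Gamma(c)=\{c\}$ for $c\in\mathcal C$. The plan determines a scalar system, with unknowns $m_X,\alpha_j,\beta_j$, and a tree system over $\mathcal C\cup\{a_1,\dots,a_r\}$:

| Equation of $S$ | Scalar system | Tree system |
|---|---|---|
| $X=^?c$ | $m_X=1$ | $X=c$ |
| $X=^?Y\times Z$ | $m_X=m_Ym_Z$ | $X=Y\times Z$ |
| $X=^?Y+Z$, index $0$ | $m_X=m_Y\oplus m_Z$ | $X=Y,\ X=Z$ |
| $X=^?Y+Z$, index $j>0$ | $m_Y=m_X\alpha_j,\ m_Z=m_X\beta_j$ | $(X,Y,Z)\Rightarrow(A_j,L_j,R_j)$ |

The variables $A_j,L_j,R_j$ are new, and the tree system also contains $A_j=a_j$. The permitted letters are as follows.

- For a variable $X$ of $S$: those $b$ such that $\Gamma(b)$ contains no constant forbidden for $X$.
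- For $A_j$: the letter $a_j$.
- For $L_j$ and $R_j$: those $b\in\mathcal C\cup\{a_1,\dots,a_{j-1}\}$ with $\Gamma(b)\subseteq\Gamma(a_j)$.

### 6.2. Algorithm Presentation

The two systems of a plan share no unknowns, so they can be solved independently.

**Algorithm 1 (Two-sided distributive unification).** The input is a system in standard form with constant restrictions.

1. **Prepare.** Guess a preparation of the input.
2. **Split.** Guess a plan and build its two systems.
3. **Solve for scalars.** Run the procedure of Lemma 5.1 on the scalar system.
4. **Guess trees.** Guess a singleton tree grammar, within the polynomial bound of Theorem 6.12. It has a tree nonterminal for each variable and a context nonterminal for each link.
5. **Check.** Accept if Step 3 succeeded and the grammar describes a solution of the tree system.

Equations and links are checked by Theorem 3.1(1). The letters occurring in each nonterminal are computed bottom up. So every run takes polynomial time. The algorithm never tests tightness, which is used only to justify the bound in Step 4.

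### 6.3. Correctness

Fix a prepared system $S$. A sum equation $X=^?Y+Z$ is *proper* under a solution $\nu$ in $V$ if $\nu(Y)$ and $\nu(Z)$ have different trees.

**Lemma 6.5.** Let $\nu$ solve $S$ in $V$. There is a plan whose two systems are solvable and whose sums of positive index are exactly the proper sums of $\nu$.

*Proof.* Write $\nu(X)=(m_X,p_X)$. Each proper sum has
$$p_X=C[\langle\alpha,s,\beta,t\rangle],\quad p_Y=C[s],\quad p_Z=C[t],\quad m_Y=m_X\alpha,\quad m_Z=m_X\beta .$$
List the distinct atoms obtained in this way as $\langle\alpha_j,s_j,\beta_j,t_j\rangle$, in order of nondecreasing nesting depth. Give each proper sum the index of its atom, and give the other sums index $0$. Let $\Gamma(a_j)$ consist of $e$ and the constants of the $j$th atom. The scalar system is then satisfied.

In the trees $p_X,s_j,t_j$, replace each leaf equal to the $i$th listed atom by $a_i$, and every other nonconstant leaf by $e$. Assign the results to $X,L_j,R_j$, and assign $a_j$ to $A_j$. Relabeling leaves preserves the equations and links. The ordering and the choice of $\Gamma$ ensure that only permitted letters occur. ∎

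**Lemma 6.6.** Suppose the scalar system of a plan is solvable. Suppose its tree system has a solution $\sigma$ that is an instance of a presolution $\theta$, where $\theta=\sigma$ is allowed. Then $S$ has a solution in $V$ under which no sum of index $0$, and no sum whose link is suspended by $\theta$, is proper.

*Proof.* Fix a solution of the scalar system, and write $\sigma X=\rho(\theta X)$. Define a map $\omega$ from trees over letters to $M$ by
$$\omega(c)=1,\qquad\omega(p\times q)=\omega(p)\omega(q),\qquad\omega(a_j)=\alpha_j\omega(\sigma L_j)\oplus\beta_j\omega(\sigma R_j).$$
Define a map $\varphi$ from trees over letters and parameters to $V$ by
$$\varphi(c)=(1,c),\qquad \varphi(u)=(\omega(\rho u),e)\ \text{ for a parameter }u,$$
$$\varphi(p\times q)=\varphi(p)\times\varphi(q),\qquad\varphi(a_j)=\alpha_j\varphi(\theta L_j)+\beta_j\varphi(\theta R_j).$$
Every letter of $\theta X$ occurs in $\sigma X$ and is therefore permitted. By induction on $j$, both maps are well defined and the constants of $\varphi(a_j)$ lie in $\Gamma(a_j)$.

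Put $\nu(X)=m_X\varphi(\theta X)$. This respects the constant restrictions. By (1) it satisfies the constant equations, the product equations and the sums of index $0$. Those sums are not proper.

Consider a sum $X=^?Y+Z$ of index $j>0$. Write $\theta X=C[x]$, $\theta Y=C[y]$ and $\theta Z=C[z]$. Here $x,y,z$ are parameters if the link is suspended, and otherwise they are $a_j,\theta L_j,\theta R_j$. We claim that
$$\varphi(x)=\alpha_j\varphi(y)+\beta_j\varphi(z). \tag{3}$$
If the link is not suspended, this is the definition of $\varphi(a_j)$.

Suppose it is suspended. The solution $\sigma$ satisfies the link with some context, and the leaves of that context contribute the same factor to all three values of $\omega$. Hence
$$\omega(\sigma X)=\alpha_j\omega(\sigma Y)\oplus\beta_j\omega(\sigma Z).$$
Cancelling the factor contributed by the leaves of $\rho C$ gives
$$\omega(\rho x)=\alpha_j\omega(\rho y)\oplus\beta_j\omega(\rho z).$$
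This is (3), because $\varphi(x),\varphi(y),\varphi(z)$ all have tree $e$. For the same reason $\nu(Y)$ and $\nu(Z)$ have equal trees, so this sum is not proper.

In either case, apply the context to (3) and multiply by $m_X$. Distributivity and (1) give $\nu(X)=\nu(Y)+\nu(Z)$. ∎

**Lemma 6.7.** If Algorithm 1 accepts, its input is solvable. If the input is solvable, then some preparation has a plan whose scalar system is solvable and whose tree system is solvable and tight.

*Proof.* The first statement follows from Lemma 6.6 with $\theta=\sigma$, and Lemma 4.8.

For the second, use Lemma 4.8 to choose a preparation that is solvable in $V$. Take a solution with as few proper sums as possible, and the plan given by Lemma 6.5. If its tree system were not tight, Lemma 6.6 would give a solution with fewer proper sums. ∎

### 6.4. Complexity

Fix a tight tree system. Let $n\ge1$ bound its numbers of letters, variables, equations and links.

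The division into clusters and cycles below follows Schmidt-Schauß [16, 17]. Combining it with compression and a periodicity bound is the strategy of [9]. Our count of ranks plays the role of the grammar depth estimates in that paper.

We use finite acyclic graphs in which each node is either a leaf carrying a letter or an inner node $v$ with children $v\cdot1$ and $v\cdot2$. The children may coincide, and distinct nodes may unfold to the same tree. The edge leaving $v$ in direction $d$ has *side node* $s=v\cdot(3-d)$ and *label* $(d,s)$. The label of a path is the word formed by its edge labels.

**Definition 6.8.** A *solution graph* is such a graph $G$, with a node $v_X$ for each variable and three chosen *link paths* for each link, subject to these conditions.

1. An equation $X=Y$ requires $v_X=v_Y$. An equation $X=b$ requires $v_X$ to be a leaf carrying $b$. An equation $X=Y\times Z$ requires $v_X\cdot1=v_Y$ and $v_X\cdot2=v_Z$.
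2. For a link $(X_1,X_2,X_3)\Rightarrow(Y_1,Y_2,Y_3)$, the link paths lead from $v_{X_t}$ to $v_{Y_t}$ for $t=1,2,3$. They have the same label, called the *label of the link*.
3. Every leaf reachable from $v_X$ carries a letter permitted for $X$.

Every solution graph unfolds to a solution. Conversely, the distinct subtrees of a solution form a solution graph.

Fix a solution graph $G$. A *stage* chooses a prefix of the label of each link. This determines the *traversed parts* of the link paths. A link is *open* if its prefix is proper. With each stage we associate three sets:

- $U$ consists of the nodes $v_X$, the nodes on traversed parts, and the side nodes of traversed edges.
- $K$ consists of the nodes $v_X$ with an equation $X=Y\times Z$, and the nodes at which a traversed edge starts.
- $P$ consists of the inner nodes of $G$ that lie in $U\setminus K$.

Both children of a node of $K$ lie in $U$. We will show that one more link can always be finished while these sets grow in a controlled way. The first lemma handles a cycle of links.

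**Lemma 6.9.** At some stage, let $i_1,\dots,i_\ell$ be distinct open links. Let $x_r$ and $y_r$ be ends of traversed parts of link $i_r$, possibly the same. Suppose a path with label $\kappa_r$ leads from $x_r$ to $y_{r+1}$, with indices modulo $\ell$, and that $Q=\sum_r|\kappa_r|>0$. Then the untraversed label $\lambda$ of one of these links has both of the following properties.

1. At most $n$ distinct side nodes of $\lambda$ occur in no $\kappa_r$.
2. If $\lambda$ has exponent at most $E$, then $|\lambda|\le(nE+1)Q$.

*Proof.* Let $\pi_r$ be the infinite sequence of directions in $\kappa_r\kappa_{r+1}\cdots$. Follow $\pi_r$ from $x_r$ and from $y_r$ until a leaf is reached. Call the two labels $\xi_r$ and $\eta_r$. Then
$$\xi_r=\kappa_r\eta_{r+1}. \tag{4}$$
Say that $r$ *stays* if the untraversed directions of link $i_r$ form a prefix of $\pi_r$. In that case both $\xi_r$ and $\eta_r$ begin with the untraversed label of the link.

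If $r$ does not stay, let $t_r$ be the first position at which the directions differ. Before that position, $\xi_r$ and $\eta_r$ agree with the label of the link. At position $t_r$, both paths enter the side node of the link, and afterwards they coincide. Thus $\xi_r$ and $\eta_r$ have equal length and can differ only at $t_r$.

If no $r$ stayed, summing lengths in (4) would give $Q=0$. Among those that stay, choose one with the shortest untraversed label $\lambda$, and rotate the indices so that it is $r=1$. For every $r$, the words $\xi_r$ and $\eta_r$ now agree at all positions up to $|\lambda|$, except possibly $t_r$.

Start from $\lambda[t]=\eta_1[t]$, and use this agreement and (4) repeatedly. Unless $t=t_r$, we have
$$\eta_r[t]=\begin{cases}\kappa_r[t]&\text{if }t\le|\kappa_r|,\\ \eta_{r+1}[t-|\kappa_r|]&\text{otherwise.}\end{cases}$$
The position never increases, and each full round lowers it by $Q$. So we reach either a symbol of some $\kappa_r$ or one of at most $\ell-1$ exceptional symbols $\eta_r[t_r]$. This proves part 1.

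For $Q<t\le|\lambda|$, one round gives $\lambda[t]=\lambda[t-Q]$, unless $t=t_r+|\kappa_1\cdots\kappa_{r-1}|$ for some $r$ that does not stay. There are at most $\ell-1$ such exceptions. Any $EQ$ consecutive nonexceptional positions would give a factor of length $(E+1)Q$ and period $Q$. Hence
$$|\lambda|-Q\le(\ell-1)+\ell(EQ-1)<nEQ,$$
which proves part 2. ∎

**Lemma 6.10.** Consider a stage with sets $U,K,P$ and at least one open link. There is a later stage, with sets $U',K',P'$ and fewer open links, such that:

1. $|P'|\le|P|+4n$;
2. the newly traversed edges have at most $n^2(|P|+1)+n$ distinct side nodes outside $U$;
3. if all link labels have exponent at most $E$, where $E\ge1$, then $|U'|\le21n^2E\,|U|$.

*Proof.* Throughout the proof, $U,K,P$ and the word "open" refer to the given stage. We advance links by a sequence of moves, and stop as soon as an open link has been traversed completely.

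*The auxiliary graph.* We maintain a graph $H$, whose leaves may be parameters, and a map $f:H\to G$. Initially $H$ has the nodes $U$ and the edges leaving $K$. The nodes of $P$ are its parameters, and $f$ is the inclusion. The first invariant is:

**(I1)** The map $f$ preserves edges, directions and letters. The traversed parts of each link lift to paths in $H$ from the same nodes $v_X$, and the three lifts have the same label in $H$.

In particular, $H$ is acyclic. The ends of the lifts for open links are called *tips*. A node is *buried* if a nonempty path in $H$ leads to it from a tip. The second invariant is:

**(I2)** Every buried node lies in $U$. Every tip or buried node that has children in $H$ lies in $K$.

Both invariants hold initially. Until we stop, every tip has an inner node of $G$ as its image, so it is a parameter or lies in $K$.

The unfolding of $H$ satisfies the equations and the finished links, and the unfolding of $G$ is an instance of it. If all tips were parameters, it would suspend every open link. By tightness, some tip therefore lies in $K$.

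*Moves.* A *cluster* is a class of the equivalence relation on open links generated by sharing a parameter tip. A cluster is *active* if it has a tip in $K$. It is *blocked* if one of its parameter tips is buried.

A move chooses an active cluster that is not blocked. For each parameter tip $u$ of that cluster and each direction $d$, let $g=f(u)\cdot d$, and give $u$ a child in direction $d$ as follows:

- If $g$ is a child of a tip of the cluster that lies in $K$, use the existing node $g$.
- Otherwise use a new parameter named $(g,d)$, with image $g$. Parameters with the same name created in this move are identified.

Then advance every link of the cluster by one edge.

To check (I1), consider the children of the three tips of a link in its side direction. They have the same image $g$. If $g$ falls under the first case, all three children are $g$. Otherwise all three tips were parameters, and they receive the same new child.

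To check (I2), note that the parameters given children were neither buried nor tips of other clusters. Every child of a tip of the chosen cluster is either new or was already buried. Hence the expanded parameters cannot be reached from any tip after the move. Each new tip is a new parameter or was buried before, and *the set of buried nodes can only shrink*. So (I2) persists.

In each move, one of the at most $3n$ link paths traverses an edge starting in $K$. Since $G$ is acyclic, there are at most $3n|U|$ moves.

*Side nodes.* Suppose a link moves in direction $d$ with side node $s$ in $G$. Join it to a link with a tip in $K$ by a chain of links in its cluster, in which consecutive links share a tip. Links that share a tip and move in the same direction have the same side node.

If the whole chain moves in direction $d$, then $s$ is a child of a node of $K$, so $s\in U$. Otherwise, the first link of the chain that moves the other way steps onto $s$. Thus every side node outside $U$ lies on a traversed part. Moreover, such nodes arise only in *splitting* moves, meaning those in which both directions are used.

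*Counting splitting moves.* By (I2), the buried parameters belong to $P$. So at most $|P|$ moves change the set of buried parameters.

Let $\approx$ be the equivalence relation on open links generated by sharing an unburied parameter tip. Consider a move that leaves the set of buried parameters unchanged. The chosen cluster is an $\approx$-class, and the other classes are unaffected. After the move, all unburied parameter tips of its links are new. Links that moved in different directions share none of them, because a name records its direction. Hence the number of $\approx$-classes does not decrease, and it increases if the move is splitting.

There are at most $n$ classes, so there are at most $(n-1)(|P|+1)+|P|\le n(|P|+1)$ splitting moves. They contribute at most $n^2(|P|+1)$ side nodes.

*The blocked case.* Suppose no open link has been finished and no move is possible. Active clusters exist, and all of them are blocked. So each has a parameter tip that is reached by a nonempty path from a tip in $K$, and that tip belongs to an active cluster. Following this relation backwards gives a cycle of distinct clusters.

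Inside each cluster of the cycle, join the tip where the cycle enters to the tip where it leaves by a simple chain of links. Consecutive links share a tip, which we regard as a path of length zero. After applying $f$ we have the situation of Lemma 6.9.

By (I2), all edges of the connecting paths start in $K$. Their side nodes therefore lie in $U$, and $Q\le n|U|$. Traverse the rest of the link supplied by Lemma 6.9. This contributes at most $n$ further side nodes outside $U$. Under the hypothesis of part 3, it advances that link by at most $(nE+1)n|U|\le2n^2E|U|$ edges.

*The bounds.* Part 2 has been shown. A node of $P'\setminus P$ is either one of at most $3n$ ends of traversed parts, or one of the at most $n$ side nodes from the blocked case. This gives part 1.

Finally, links have been advanced by one edge at most $3n^2|U|+2n^2E|U|\le5n^2E|U|$ times in total. Each advance adds at most three path nodes and one side node. This gives part 3. ∎

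The *rank*, or Strahler number, of a leaf is $0$. An inner node whose children have ranks $r_1,r_2$ has rank $\max(r_1,r_2)$ if $r_1\ne r_2$, and rank $r_1+1$ otherwise. Induction along a path, from the bottom, gives the following fact.

**(R)** If $r$ is the largest rank among the end of a path and its side nodes, then the start of the path has rank $r$ or $r+1$.

**Lemma 6.11.** In every solution graph of a tight system, the nodes on link paths have $O(n^6)$ distinct ranks. If all link labels have exponent at most $E$, where $E\ge1$, then each has length at most $n(21n^2E)^n$.

*Proof.* Start with empty prefixes, so that $|P|\le|U|\le n$. At most $n$ applications of Lemma 6.10 finish all links. Every link path then lies in $U$, so part 3 gives the length bound.

By part 1, $|P|\le n+4n^2$ throughout. Declare the nodes $v_X$ to be *anchors*. After each application, add as anchors the side nodes counted in part 2 and the ends of the traversed parts. There are $O(n^5)$ anchors in all.

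We claim that, after $j$ applications, the rank of each node of $U$ exceeds the rank of some anchor by a number between $0$ and $j$. A node added by an application is either an anchor or lies on a newly traversed path. In the second case it leads to an anchor, along edges whose side nodes are anchors or belong to the previous $U$. The claim follows by induction from (R). So there are $O(n^6)$ ranks. ∎

The rank bound does not depend on $E$. We can therefore use it first to obtain a small system of word equations, and only then bound the exponent.

**Theorem 6.12.** Every solvable tight tree system has a solution whose trees and link contexts are generated by a singleton tree grammar of size polynomial in $n$.

*Proof.* Let $G$ be a solution graph.

*From the graph to word equations.* Call an edge *heavy* if its ends have equal rank. At most one heavy edge leaves each node, and all other edges lower the rank. By Lemma 6.11, each link path has $O(n^6)$ edges that are not heavy.

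Call a node *fixed* if it is $v_X$ for an equation $X=Y\times Z$, or if some link path leaves it by an edge that is not heavy. *Mark* all nodes $v_X$, all fixed nodes, and all children of fixed nodes. There are $O(n^7)$ marked nodes.

Cut the link paths at the marked nodes. A piece starting at a fixed node is a single edge, and we represent it by its label, regarded as a constant. A piece starting at any other marked node $v$ follows heavy edges to the next marked node $v^+$. It depends only on $v$, and we represent it by a word variable $W_v$.

Each link now has three words. Equating them gives a system $\mathcal W$ of word equations of total length $O(n^8)$. Let $\Delta_v$ be the set of labels $(d,s)$ with $s$ a proper descendant of $v$. The actual labels of the pieces solve $\mathcal W$ with $W_v\in\Delta_v^+$.

*From word solutions to graphs.* Let $\tau$ be any solution of $\mathcal W$ with $\tau(W_v)\in\Delta_v^*$. Build a graph $G_\tau$ by defining a node $\tilde v$ for each node $v$ of $G$, bottom up:

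- If $v$ is fixed, $\tilde v$ is a new node with children $\widetilde{v\cdot1}$ and $\widetilde{v\cdot2}$.
- If $W_v$ exists, $\tilde v$ starts a new path ending at $\widetilde{v^+}$. Its label is $\tau(W_v)$ with each side node $s$ replaced by $\tilde s$. If this word is empty, then $\tilde v=\widetilde{v^+}$.
- Otherwise $\tilde v$ is a new leaf, carrying the letter of some leaf reachable from $v$.

Every letter reachable from $\tilde v$ is reachable from $v$. So the nodes $\widetilde{v_X}$ satisfy conditions 1 and 3 of Definition 6.8. The three paths of each link become paths with equal labels, because $\tau$ solves $\mathcal W$. Thus $G_\tau$ is a solution graph.

*Bounding lengths.* By Theorem 3.1(2), choose $\tau$ with $\tau(W_v)\in\Delta_v^+$ such that every side of $\mathcal W$ has exponent at most $E=2^{n^{O(1)}}$. All the values are nonempty, so $v\mapsto\tilde v$ is injective. The link labels of $G_\tau$ therefore also have exponent at most $E$.

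Tightness is a property of the system, so Lemma 6.11 applies to $G_\tau$. Every $W_v$ occurs in the word of some link path. Hence $|\tau(W_v)|\le n(21n^2E)^n=2^{n^{O(1)}}$.

*Compression.* We use the deletion argument of [14]. The equations identify positions in the words $\tau(W_v)$ with one another and with occurrences of constants. Delete every position whose equivalence class contains no constant, and call the result $\tau'$.

Corresponding positions are deleted from both sides of each equation. So $\tau'$ is a solution, with $\tau'(W_v)\in\Delta_v^*$, and the identifications among the remaining positions are unchanged. Each of these positions is tied to a constant, so $\tau'$ is the only solution with its lengths. By Theorem 3.1(3), every $\tau'(W_v)$ has an SLP of polynomial size.

Only constants of $\mathcal W$ occur in $\tau'$, and their side nodes are marked. Introduce a tree nonterminal $T_v$ for each marked node. Take a separate SLP, without useless productions, for each $\tau'(W_v)$. Read concatenation as composition of contexts, $(1,s)$ as $\Box\times T_s$, and $(2,s)$ as $T_s\times\Box$.

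The three cases in the definition of $G_{\tau'}$ give the productions for the $T_v$. There is no recursion, because $T_v$ depends only on proper descendants of $v$. The words of the link paths give the link contexts. The resulting grammar has polynomial size. ∎

**Theorem 6.13.** Algorithm 1 decides $D$-unification with constant restrictions in nondeterministic polynomial time.

*Proof.* The time bound was established in Section 6.2. Soundness is the first statement of Lemma 6.7. Its second statement, together with Lemma 5.1 and Theorem 6.12, gives an accepting run for every solvable input. ∎

## 7. On General Unification and the Positive Theory

NP-hardness of $D$-unification is due to Tidén and Arnborg [18]. We include a short reduction that uses no constants.

**Lemma 7.1.** Elementary $D$-unification is NP-hard.

*Proof.* Let $O(s,s';t,t')$ be the equation
$$s\times t+s'\times t'=^?Y\times Z,$$
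with fresh variables $Y,Z$. It can be satisfied whenever $s=s'$ or $t=t'$. Conversely, in any solution, either $h(s),h(s')$ have the same tree or $h(t),h(t')$ have the same tree. Otherwise the tree of the left side would be an atom.

Given a 3-CNF formula, put $t_1=W$ and $t_0=W\times W$ for a variable $W$. Introduce a variable $X_l$ for each literal $l$. For each propositional variable $p$, use the equation $O(X_p,t_0;X_{\neg p},t_0)$. For each clause $l_1\vee l_2\vee l_3$, take a fresh variable $B$ and use
$$O(B,X_{l_1};B,X_{l_2}),\qquad O(B,t_1;X_{l_3},t_1).$$

Given a solution, call $l$ true if $X_l$ and $t_1$ have the same tree. The trees of $t_0$ and $t_1$ always differ, so complementary literals are never both true. Every clause contains a true literal, and the formula is satisfiable.

Given a satisfying assignment, set $X_l=t_1$ for true literals and $X_l=t_0$ for false ones. Set $B=X_{l_1}$ if $l_1$ is true, and $B=X_{l_2}$ otherwise. This extends to a solution. ∎

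A *positive sentence* is built from equations using $\wedge,\vee,\forall,\exists$.

**Theorem 7.2.** Each of the following problems is NP-complete:

1. elementary $D$-unification;
2. $D$-unification with constants, with or without constant restrictions;
3. general $D$-unification;
4. validity of a positive sentence in all models of $D$.

Moreover, let $\mathcal E$ be a nontrivial theory over a disjoint signature for which unification with linear constant restrictions is in NP. Then general $(D\cup\mathcal E)$-unification is in NP.

*Proof.* Each of the four problems contains elementary unification, so Lemma 7.1 gives hardness. Theorem 6.13 gives the upper bounds in parts 1 and 2. Theorem 3.1(5) then gives part 3 and the last statement.

For part 4 we use the translation of [1]. Put the sentence in prenex form. Replace each universal variable by a new function symbol applied to the preceding existential variables. This preserves validity. The resulting existential positive sentence is valid exactly when it holds in the countably generated free algebra over the extended signature. Guess a set of its equations that makes the quantifier-free part true, and solve them using part 3. ∎

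## 8. Conclusions

We have established three results.

1. Unification modulo two-sided distributivity is NP-complete, so the lower bound of [18] is optimal.
2. The NP bound extends to free function symbols, to combinations with other theories as in Theorem 7.2, and to the positive theory.
3. Solvable tight tree systems have polynomially compressed solutions, without any stratification assumption.

We have not tried to minimize the degree of the polynomial. We also do not treat a multiplicative unit. With a unit, $y\times(1+y)$ and $(1+y)\times y$ both equal $y+y\times y$, so the tree component of Section 4 would no longer be free.
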